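\documentclass[10pt]{amsart}

\usepackage{geometry,enumitem,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\operatorname{Law}}

\title[The Monge problem for Brownian martingales without duality]
{The Monge problem for Brownian martingales without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Ghoussoub, Kim and Palmer proved that, in dimension $d\ge2$, exactly one
Skorokhod embedding minimizes $\E|B_0-B_\tau|$, and that apart from a
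randomization at time $0$ it is the first time $(B_0,B_t)$ enters a barrier.
We give a short proof that uses no dual problem. Uniqueness follows by letting
two paths with nearby starting points exchange their stopping rules, and the
barrier is the zero set of the expected remaining time. The proof applies to
any absolutely continuous source, any target of compact support that follows it
in subharmonic order, and any cost with the stochastic twist property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In Monge's transport problem, a probability measure $\mu$ on $\R^d$ is to be
moved onto another one, $\nu$, at the least average cost $c(x,y)$. Minimizers
are easily found among couplings of $\mu$ and $\nu$. The real question is
whether they are unique and given by a map. For absolutely continuous $\mu$ the
answer is positive when $c$ is \emph{twisted}, that is, when
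$y\mapsto\nabla_xc(x,y)$ is injective; see \cite{Villani}.

\emph{Brownian martingale transport} asks the same question when mass must
travel along Brownian paths. With $B$ a Brownian motion and $B_0\sim\mu$, one
considers
\begin{equation}\label{eqn:primal}
 \mathcal P_c(\mu,\nu)=\inf\big\{\E[c(B_0,B_\tau)];\ B_\tau\sim\nu,\
 \E[\tau]<\infty\big\},
\end{equation}
where $\tau$ ranges over randomized stopping times. For compactly supported
measures the constraint can be met exactly when $\mu\prec_{SH}\nu$, which means
that $\int u\,d\mu\le\int u\,d\nu$ for each subharmonic function $u$ on $\R^d$.
Hitting times now play the part of maps.

A general geometric theory of optimal embeddings was built by Beiglb\"ock, Cox
and Huesmann \cite{BCH}, and Problem \eqref{eqn:primal} with radial marginals
was treated by Ghoussoub, Kim and Lim \cite{GKL}. For the distance cost and
marginals with continuous densities, it was solved by Ghoussoub, Kim and Palmer
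\cite[Theorem 7.2]{GKP}. We give a new proof of their theorem, under weaker
assumptions.

\begin{theorem*}[see Theorem \ref{thm:distance}]
Let $d\ge2$, and let $\mu\prec_{SH}\nu$ be compactly supported probability
measures with $\mu$ absolutely continuous. For $c(x,y)=|x-y|$, Problem
\eqref{eqn:primal} has exactly one minimizer. It stops the common mass
$\mu\wedge\nu$ at time $0$, and stops all other paths at
\[
 \eta=\inf\{t>0;\ (B_0,B_t)\in R\}
\]
for a Borel set $R\subset\R^d\times\R^d$.
\end{theorem*}

The proof in \cite{GKP}, like its extension in \cite{GKP2}, goes through the
dual problem. A dual maximizer is found in a Sobolev class, the associated value
function is differentiated near the diagonal, and the distance cost is reached
by smoothing and localization. Our argument stays with the stopping times
themselves, and has two steps.

\emph{Exchange.} Adding $h(1-s/t)^+$ to a path $s\mapsto B_s$ moves its starting
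point by $h$ and changes nothing after time $t$. If neither path has stopped by
time $t$, the two may therefore exchange their stopping rules without disturbing
$\nu$. To first order in $h$, this shows that $\E[\nabla_xc(B_0,B_\tau)|\F_t]$
is the same for any two optimal $\tau$, as long as both are running. By the
stochastic twist condition of \cite{GKP}, the two then stop together.

\emph{Resampling.} A path can adopt, at no cost, the stopping rule of another
path with the same starting point and the same current position. By the first
step, this does not change $\tau$. So the expected remaining time is a function
$w(B_0,B_t)$. It satisfies $\Delta_yw\ge-2$, hence is continuous along the
paths, and $R=\{w=0\}$.

These steps work for every stochastically twisted cost (Theorem
\ref{thm:general}). We do not recover the dual attainment theorem
\cite[Theorem 4.1]{GKP}, a separate result, and so we do not describe $R$ as a
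contact set of the dual problem.

Several of the ideas have a history. Exchanging the futures of paths that meet
goes back to Rost \cite{Rost76}, and underlies the stop-go pairs of \cite{BCH}.
Comparing nearby source points, in place of differentiating a potential, is the
approach of Champion and De Pascale \cite{CDP} in classical transport and of
Beiglb\"ock and Juillet \cite{BJ} for martingales on the line. Mixing two
optimizers to prove uniqueness is a standard device; see \cite{BCH,GKP}. The
second step is close in spirit to Mokobodzki's description of extremal balayages
as hitting distributions \cite{Moko} (see also \cite{HN}) and to the
representation of terminal times in \cite{WW}. None of these results is used
here. The fact that the common mass does not move is known from \cite{GKL} and
\cite[Lemma 7.3]{GKP}, and our proof of it is a short form of the same triangle
inequality argument.

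Section \ref{sec:primal} fixes the setting and lists the classical facts we
need. The exchange is carried out in Section \ref{sec:exchange} and combined with
the twist condition in Section \ref{sec:twist}. Section \ref{sec:hitting}
constructs the barrier, and Section \ref{sec:distance} deals with the distance
cost.

\section{The primal problem}\label{sec:primal}

Throughout, $d\ge2$, $\mu\prec_{SH}\nu$, and $\mu(dx)=f(x)dx$. The supports of
$\mu$ and $\nu$ lie in a bounded open convex set $O$, with exit time $\tau_O$.
The cost satisfies
\begin{enumerate}
\item[{\bf(C)}] $c\in C(\overline O\times\overline O)$, and $x\mapsto c(x,y)$ is
Lipschitz uniformly in $y$ and differentiable on $O\setminus\{y\}$.
\end{enumerate}

We work on the canonical space of a pair $(U,B)$, where $B$ is a Brownian motion
with $B_0\sim\mu$ and $U$ is an independent uniform variable. Let $(\F_t)$ be the
usual augmentation of $\sigma(U,B_s;\,s\le t)$. Its stopping times are the
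randomized stopping times of $B$, and \emph{uniqueness} refers to the law of
$(B,\tau)$. We freely adjoin further independent variables to $U$. This does not
change the problem, since a random vector can be generated from one uniform
variable. Choices made ``with probability $\alpha$'' use such a fresh variable.

Let $\T(\mu,\nu)$ be the set of integrable stopping times with $B_\tau\sim\nu$,
and put $\mathcal C(\tau)=\E[c(B_0,B_\tau)]$. For integrable stopping times
$\sigma\le\tau$ we have
\begin{equation}\label{eqn:wald}
 \E[B_\tau|\F_\sigma]=B_\sigma,\qquad
 \E\big[|B_\tau-B_\sigma|^2\big|\F_\sigma\big]=d\,\E[\tau-\sigma|\F_\sigma].
\end{equation}
Hence, if $\tau\in\T(\mu,\nu)$, the path stays in the convex hull of
$\operatorname{supp}\nu$ up to time $\tau$. So integrability of an embedding is
equivalent to the condition $\tau\le\tau_O$ used in \cite{GKP}.

Choosing between two integrable stopping times by a fair coin shows that
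\begin{equation}\label{eqn:mix}
 \law(B_{\tau_1'})+\law(B_{\tau_2'})=2\nu\quad\Longrightarrow\quad
 \mathcal C(\tau_1')+\mathcal C(\tau_2')\ge2\,\mathcal P_c(\mu,\nu).
\end{equation}

We use four classical facts about Brownian motion. See \cite{RY} for the first
three and \cite{Doob} for the last.
\begin{enumerate}[label={\bf(B\arabic*)}]
\item\label{B:polar} Points are polar: for any $x$, almost surely $B_t\neq x$ for
all $t>0$, whatever the starting point.
\item\label{B:cont} Every $(\F_t)$-martingale has a continuous version (It\^o's
representation theorem).
\item\label{B:markov} Let $\sigma$ be a finite stopping time. The past
$\Pi=(U,\sigma,B_{\cdot\wedge\sigma})$ generates $\F_\sigma$ up to null sets, and
$W=B_{\sigma+\cdot}-B_\sigma$ is a Brownian motion independent of $\Pi$.
Evaluating a stopping time $\tau$ on concatenated paths gives
$(\tau-\sigma)^+=\xi(\Pi,W)$, where $\xi$ is Borel and each $\xi(\pi,\cdot)$ is a
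stopping time of $W$.
\item\label{B:doob} If $u:\R^d\to\R$ is subharmonic, then $t\mapsto u(B_t)$ is
almost surely continuous on $(0,\infty)$, whatever the starting point.
\end{enumerate}

Existence of a minimizer is also classical.

\begin{proposition}\label{prop:existence}
The set $\T(\mu,\nu)$ is nonempty, and $\mathcal C$ attains its minimum on it.
\end{proposition}

\begin{proof}
Let $G$ be the Green operator of an open ball $D\supset\overline O$. By Rost's
theorem \cite{Rost71}, there is a randomized $\tau<\tau_D$ with $B_\tau\sim\nu$
provided that $\int G\phi\,d\nu\le\int G\phi\,d\mu$ for all $0\le\phi\in C_c(D)$.
This holds because $-G\phi$ is the sum of a subharmonic function on $\R^d$ and a
harmonic function on $D$, and the latter is a uniform limit on $\overline O$ of
harmonic polynomials.

The laws of $(B,\tau)$, for $[0,\infty]$-valued randomized stopping times $\tau$,
form a weakly compact set \cite{BC}. By \eqref{eqn:wald}, $\E[\tau]$ is constant
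on $\T(\mu,\nu)$, so a limit point of a minimizing sequence is integrable. It
embeds $\nu$ and is optimal, by continuity of
$(\omega,t)\mapsto(\omega(0),\omega(t))$.
\end{proof}

\section{An exchange of stopping rules}\label{sec:exchange}

For $\tau\in\T(\mu,\nu)$ put
\[
 \theta(\tau)=\nabla_xc(B_0,B_\tau)\,\one_{\{\tau>0\}}.
\]
By {\bf(C)} and \ref{B:polar}, this is a well defined bounded random vector. The
following first order condition is the heart of the proof.

\begin{proposition}\label{prop:exchange}
If $\tau_1$ and $\tau_2$ are optimal and $t>0$, then
\[
 \E[\theta(\tau_1)|\F_t]=\E[\theta(\tau_2)|\F_t]\quad\text{a.s.\ on }
 \{\tau_1\wedge\tau_2>t\}.
\]
\end{proposition}

\begin{proof}
Write $x=B_0$, $z=B_t$, $W=B_{t+\cdot}-B_t$, and
\[
 B_s=\Big(1-\frac st\Big)x+\frac st\,z+b_s\qquad(0\le s\le t).
\]
The Brownian bridge $b$ is independent of $(U,x,z,W)$. In the coordinates $x$ and
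$\zeta=(U,z,b,W)$ we therefore have
\[
 \PP=\ell\;dx\,Q(d\zeta),\qquad \ell=f(x)\,p_t(z-x),
\]
where $p_t$ is the heat kernel and $Q$ is $\sigma$-finite. Integrals below are
taken against $dx\,Q(d\zeta)$. This measure is preserved by the shift
$S_h(x,\zeta)=(x+h,\zeta)$, which adds $h(1-s/t)^+$ to the path.

Fix $A\in\F_t$ with $A\subset\{\tau_1\wedge\tau_2>t\}$, in a version that does
not depend on $W$. Set
\[
 k=\ell\,\one_A,\qquad k_h=k\wedge(k\circ S_h).
\]
Then $k_h\circ S_{-h}=k_{-h}$. Since translations are continuous in $L^1$, we
also have $k_h\to k$ in $L^1$ as $h\to0$. Define
\[
 \tau_1'=\begin{cases}\tau_2\circ S_h&\text{with probability }k_h/\ell,\\
 \tau_1&\text{otherwise,}\end{cases}
 \qquad
 \tau_2'=\begin{cases}\tau_1\circ S_{-h}&\text{with probability }k_{-h}/\ell,\\
 \tau_2&\text{otherwise.}\end{cases}
\]
Null sets cause no difficulty, because $k_{\pm h}\,dx\,Q$ and its image under
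$S_{\pm h}$ are both at most $\PP$. When a switch occurs, the path and its shift
both lie in $A$, so the old and the new time both exceed $t$. As the decision is
$\F_t$-measurable and the shift is adapted, $\tau_1'$ and $\tau_2'$ are stopping
times. Each has mean at most $\E[\tau_1]+\E[\tau_2]$.

Let $Y_i=B_{\tau_i}$. The shift changes nothing after time $t$, so after a switch
$B_{\tau_1'}=Y_2\circ S_h$, respectively $B_{\tau_2'}=Y_1\circ S_{-h}$. For
bounded Borel $g$, a change of variables gives
\begin{align*}
 \E[g(B_0,B_{\tau_1'})]-\E[g(B_0,Y_1)]&=\int k_{-h}\,g(x-h,Y_2)-\int k_h\,g(x,Y_1),\\
 \E[g(B_0,B_{\tau_2'})]-\E[g(B_0,Y_2)]&=\int k_h\,g(x+h,Y_1)-\int k_{-h}\,g(x,Y_2).
\end{align*}
If $g$ depends only on its second variable, the right-hand sides add up to zero.
Thus \eqref{eqn:mix} applies, and with $g=c$ it yields
\[
 \int k_h\big[c(x+h,Y_1)-c(x,Y_1)\big]+\int k_{-h}\big[c(x-h,Y_2)-c(x,Y_2)\big]\ge0.
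\]
Take $h=\epsilon e$ with $e\in\R^d$, divide by $\epsilon$, and let
$\epsilon\downarrow0$. The difference quotients are bounded and converge almost
everywhere on $\{k>0\}$, while $k_{\pm h}\to k$ in $L^1$. We obtain
\[
 e\cdot\E\big[\one_A\big(\theta(\tau_1)-\theta(\tau_2)\big)\big]\ge0.
\]
Since $e$ and $A$ are arbitrary, the proposition follows.
\end{proof}

\section{The stochastic twist condition}\label{sec:twist}

The next condition is that of \cite[Definition 5.1]{GKP}, required here only off
the diagonal. We write $B^y$ for Brownian motion started at $y$.

\begin{definition}
The cost satisfies {\bf(ST)} if, for all $x\neq y$ in $O$ and every stopping time
$\xi\le\tau_O$ of $B^y$,
\[
 \E\big[\nabla_xc(x,B^y_\xi)\big]=\nabla_xc(x,y)\quad\Longrightarrow\quad
 \xi=0\ \text{ a.s.}
\]
\end{definition}

\begin{proposition}\label{prop:agree}
Assume {\bf(C)} and {\bf(ST)}. If $\tau_1$ and $\tau_2$ are optimal, then
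$\tau_1=\tau_2$ a.s.\ on $\{\tau_1\wedge\tau_2>0\}$.
\end{proposition}

\begin{proof}
Let $\sigma=\tau_1\wedge\tau_2$. The martingales $M^i_t=\E[\theta(\tau_i)|\F_t]$
are continuous by \ref{B:cont}. By Proposition \ref{prop:exchange} they agree at
all rational times in $(0,\sigma)$. Hence $M^1_\sigma=M^2_\sigma$ on
$\{\sigma>0\}$. On the event $\{0<\tau_1\le\tau_2\}\in\F_\sigma$, this reads
\[
 \nabla_xc(B_0,B_\sigma)=\E\big[\nabla_xc(B_0,B_{\tau_2})\big|\F_\sigma\big].
\]
By \ref{B:markov}, conditionally on $\F_\sigma$ the time $\tau_2-\sigma$ is a
stopping time of a Brownian motion started at $B_\sigma\neq B_0$, and it precedes
the exit from $O$. So {\bf(ST)} gives $\tau_2=\sigma$ on this event. The event
$\{0<\tau_2\le\tau_1\}$ is symmetric.
\end{proof}

\section{The optimal stopping time as a hitting time}\label{sec:hitting}

\begin{theorem}\label{thm:general}
Assume {\bf(C)} and {\bf(ST)}. Then Problem \eqref{eqn:primal} has a unique
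minimizer $\tau$, and there is a Borel set $R\subset O\times O$ such that
\begin{equation}\label{eqn:hit}
 \tau=\eta:=\inf\{t>0;\ (B_0,B_t)\in R\}\quad\text{a.s.\ on }\{\tau>0\}.
\end{equation}
\end{theorem}

We prepare the proof with two lemmas. Fix an optimal $\tau$, and let
\[
 N_t=\E[\tau|\F_t]-t
\]
be the expected remaining time, in its continuous version.

\begin{lemma}\label{lem:markov}
There is a bounded Borel function $w\ge0$ on $\R^d\times\R^d$ such that
\begin{equation}\label{eqn:w}
 \text{for a.e.\ }t>0,\qquad N_t=w(B_0,B_t)\quad\text{a.s.\ on }\{\tau>t\}.
\end{equation}
\end{lemma}

\begin{proof}
Adjoin to $U$ an independent exponential time $T$, and let $\Pi$, $W$, $\xi$ be
given by \ref{B:markov} with $\sigma=T$. The variable
\[
 Z=\big(B_0,B_T,\one_{\{\tau>T\}}\big)
\]
is a function of $\Pi$. Using a fresh uniform variable $V$, draw a second past
$\Pi'=\Phi(Z,V)$ from the conditional law of $\Pi$ given $Z$. Set
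\[
 \tau'=T+\xi(\Pi',W)\ \text{ on }\{\tau>T\},\qquad \tau'=\tau\ \text{ on }\{\tau\le T\}.
\]
This is a stopping time, because $\Pi'$ is known at time $T$. The triples
$(Z,\Pi',W)$ and $(Z,\Pi,W)$ have the same law. It follows that
$\E[\tau']=\E[\tau]$ and that $(B_0,B_{\tau'})$ has the law of $(B_0,B_\tau)$.
Thus $\tau'$ is optimal, and $\tau'=\tau$ by Proposition \ref{prop:agree}.
Consequently
\[
 N_T=\E[\tau-T|\Pi]=\E\big[\xi(\Phi(Z,V),W)\big|\Pi\big]\quad\text{on }\{\tau>T\}.
\]
Since $(V,W)$ is independent of $\Pi$, the right-hand side is a function of $Z$.
So $N_T=w(B_0,B_T)$ on $\{\tau>T\}$ for some Borel $w\ge0$. As $T$ is independent
of $(\tau,B,N)$ and has a positive density, this is \eqref{eqn:w}. Finally,
\eqref{eqn:wald} allows us to truncate $w$ at $(\operatorname{diam}O)^2/d$.
\end{proof}

\begin{lemma}\label{lem:subharmonic}
The function $w$ can be chosen so that $y\mapsto w(x,y)+|y|^2/d$ is subharmonic
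on $\R^d$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
The occupation measure $m(E)=\E\int_0^\tau\one_E(B_0,B_t)\,dt$ has a density on
$\R^d\times\R^d$, since $(B_0,B_t)$ has one for each $t>0$. Changing $w$ on an
$m$-null set preserves \eqref{eqn:w}, so we set $w=0$ where this density
vanishes.

Let $P_s$ be the heat semigroup acting on the variable $y$, and fix $s>0$. We
have $\tau-t\le s+(\tau-t-s)\one_{\{\tau>t+s\}}$. Apply \eqref{eqn:w} at the
times $t$ and $t+s$, and use $w\ge0$. For a.e.\ $t$, almost surely on
$\{\tau>t\}$,
\[
 w(B_0,B_t)\le s+\E\big[N_{t+s}\one_{\{\tau>t+s\}}\big|\F_t\big]
 \le s+(P_sw)(B_0,B_t).
\]
Hence $w\le s+P_sw$ holds $m$-a.e. The inequality is trivial where the density
of $m$ vanishes, so it holds Lebesgue-a.e.

Take $s=1/n$, integrate against a nonnegative test function of $y$, and let
$n\to\infty$. For a.e.\ $x$ we get $\Delta_yw(x,\cdot)\ge-2$ in the sense of
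distributions. Therefore $w(x,\cdot)+|\cdot|^2/d$ agrees a.e.\ with a subharmonic
function, and a subharmonic function is everywhere the limit of its averages over
shrinking balls. It remains to replace $w(x,y)$ by the upper limit, as
$n\to\infty$, of the averages of $w(x,\cdot)$ over $\{y';\,|y'-y|<1/n\}$. The new
function is Borel and equals the old one a.e.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
A minimizer exists by Proposition \ref{prop:existence}. Let $\tau$ be any
minimizer, and let $N$ and $w$ be as above.

\smallskip\noindent{\bf The barrier.}
By Lemma \ref{lem:subharmonic} and \ref{B:doob}, the process $w(B_0,B_t)$ is
almost surely continuous on $(0,\infty)$. By \eqref{eqn:w} it equals the
continuous process $N_t$ for a.e.\ $t\in(0,\tau)$. Hence, almost surely,
\[
 w(B_0,B_t)=N_t\quad\text{for all }t\in(0,\tau].
\]
Since $N_\tau=0$, the first zero $\sigma$ of $N$ satisfies $\sigma\le\tau$.
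Moreover $\E[\tau-\sigma]=\E[N_\sigma]=0$, so $\sigma=\tau$. This proves
\eqref{eqn:hit} with $R=\{(x,y)\in O\times O;\ w(x,y)=0\}$.

\smallskip\noindent{\bf Uniqueness.}
Let $\tau_1,\tau_2$ be optimal. Their mixture by a fair coin is optimal too, so
both satisfy \eqref{eqn:hit} with the barrier $R$ of the mixture. The event
$\{\tau_i=0\}\in\F_0$ is conditionally independent of $B$ given $B_0$. The law of
$(B,\tau_i)$ is therefore determined by $R$ and by
$p_i(x)=\PP[\tau_i=0|B_0=x]$, and we have to show that $q=p_1-p_2$ vanishes
$\mu$-a.e.

Let $H(x,\cdot)$ be the law of $B_\eta$ given $B_0=x$. For $\mu$-a.e.\ $x$ with
$p_1(x)\wedge p_2(x)<1$ we have $0<\E[\eta|B_0=x]<\infty$, and hence
$\int|y|^2H(x,dy)>|x|^2$ by \eqref{eqn:wald}. Subtracting the identities
\[
 \nu=p_i\mu+\big((1-p_i)\mu\big)H,\qquad i=1,2,
\]
gives $q\mu=(q\mu)H$, so that $|q|\mu\le(|q|\mu)H$. These two measures have the
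same mass, so they are equal. Comparing their second moments gives $q=0$.
\end{proof}

\section{The distance cost}\label{sec:distance}

\begin{theorem}\label{thm:distance}
Let $d\ge2$ and $c(x,y)=|x-y|$. Let $O\subset\R^d$ be bounded, open and convex,
and let $\mu\prec_{SH}\nu$ be probability measures on $\overline O$, with $\mu$
absolutely continuous. Then Problem \eqref{eqn:primal} has a unique minimizer
$\tau$. It satisfies
\[
 \PP[\tau=0|B_0]=\frac{d(\mu\wedge\nu)}{d\mu}(B_0),
\]
and there is a Borel set $R\subset\overline O\times\overline O$ such that
$\tau=\inf\{t>0;\ (B_0,B_t)\in R\}$ a.s.\ on $\{\tau>0\}$.
\end{theorem}

If $\nu$ also has a density $g$, the first formula says that $\tau$ stops at time
$0$ with density $f\wedge g$. We need two lemmas, in the setting of Section
\ref{sec:primal}. The first is an observation from \cite[Section 5]{GKP}.

\begin{lemma}\label{lem:ST}
The cost $|x-y|$ satisfies {\bf(C)} and {\bf(ST)}.
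\end{lemma}

\begin{proof}
Condition {\bf(C)} is clear. Let $x\ne y$, and suppose that the random unit
vector $\nabla_xc(x,B^y_\xi)$ has the unit vector $v=(x-y)/|x-y|$ as its mean.
Then it equals $v$ almost surely, so $B^y_\xi$ lies on the line through $x$ and
$y$. Since $d\ge2$, there is a unit vector $n\perp v$, and
$\E[\xi]=\E\big[(n\cdot(B^y_\xi-y))^2\big]=0$.
\end{proof}

\begin{lemma}\label{lem:stay}
If $\tau$ is optimal for the cost $|x-y|$, then
$\PP[\tau=0,\ B_0\in\cdot\,]=\mu\wedge\nu$.
\end{lemma}

\begin{proof}
Let $\alpha=\PP[\tau>0,\ B_0\in\cdot\,]$ and $\beta=\PP[\tau>0,\ B_\tau\in\cdot\,]$.
Then $\mu-\alpha=\nu-\beta$ is the mass stopped at time $0$, so it suffices to
prove that $\rho=\alpha\wedge\beta$ vanishes.

Let $K(z,\cdot)$ be the law of $B_\tau$ given $B_0=z$ and $\tau>0$. For
$\alpha$-a.e.\ $z$, it has mean $z$ and differs from $\delta_z$, by
\eqref{eqn:wald}. We modify $\tau$ on $\{\tau>0\}$ in two ways.
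\begin{itemize}
\item For $\tau_1'$: with probability $\frac{d\rho}{d\alpha}(B_0)$, stop at time
$0$ instead.
\item For $\tau_2'$: with probability $\frac{d\rho}{d\beta}(B_\tau)$, continue
from $z=B_\tau$, following an independent copy of the rule $\tau$ conditioned on
$B_0=z$ and $\tau>0$.
\end{itemize}
Both times are integrable, and their terminal laws are $\nu+\rho-\rho K$ and
$\nu-\rho+\rho K$. Let $\gamma(dx,dz)$ be the distribution of $(B_0,B_\tau)$ on
the event that $\tau_2'$ continues. Its second marginal is $\rho$, and $x\neq z$
holds $\gamma$-a.e.\ by \ref{B:polar}. By \eqref{eqn:mix},
\[
 0\le\mathcal C(\tau_1')+\mathcal C(\tau_2')-2\,\mathcal C(\tau)
 =\iint\big(|x-y|-|x-z|-|z-y|\big)\,K(z,dy)\,\gamma(dx,dz).
\]
So the triangle inequality is almost everywhere an equality, which means that
$(y-z)\cdot(z-x)=|y-z|\,|z-x|$. Integrating against $K(z,dy)$, we find
\[
 0=|z-x|\int|y-z|\,K(z,dy)\quad\text{for $\gamma$-a.e.\ }(x,z).
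\]
Both factors are positive $\gamma$-a.e. Hence $\gamma=0$, and $\rho=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:distance}]
Apply Theorem \ref{thm:general} and Lemmas \ref{lem:ST} and \ref{lem:stay} in an
open ball containing $\overline O$. The path stays in $\overline O$ up to time
$\tau$, so $R$ may be intersected with $\overline O\times\overline O$.
\end{proof}

\begin{remark}
Conditions {\bf(C)} and {\bf(ST)} do not depend on the sign of $c$. So Theorem
\ref{thm:general} also shows that the embedding which maximizes $\E|B_0-B_\tau|$
is unique and has the form \eqref{eqn:hit}.
\end{remark}

\begin{remark}
The restriction $d\ge2$, which is also made in \cite[Theorem 7.2]{GKP}, cannot be
dropped. On the line, the optimal coupling still leaves $\mu\wedge\nu$ in place
\cite{BJ}. But wherever only part of the mass at $x$ stays, that part can either
be stopped at time $0$ or be stopped on a later return to $x$, so the optimal
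stopping time is not unique.
\end{remark}

\end{document}
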